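\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,array,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{A short proof of the classification of harmful structures on four-dimensional unimodular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\su}{\lie{su}}
\newcommand{\Sl}{\lie{sl}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\Hom}{Hom}
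\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\newcolumntype{L}{>{$}l<{$}}

\begin{document}
\maketitle

\begin{abstract}
Conti, Rossi and Segnan Dalmasso classified the unimodular Lie algebras of dimension four that carry a Riemannian or Lorentzian harmful structure $(\phi,\psi,A,\lambda)$ with $A$ diagonalizable over $\R$. We give a short, self-contained proof of their theorem and correct one entry of their table. When $A$ is not a multiple of the identity, one identity in the Clifford algebra gives the Levi-Civita connection in closed form, for both signatures and all $\lambda$. When $A$ is a multiple of the identity, the eigenvalues of one inner derivation force the spinors to be parallel. The latter argument holds in every signature, including the neutral one.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C27; \emph{Secondary} 53C25, 53C30, 53C50, 22E60.}
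\footnotetext{\emph{Keywords}: harmful structure, Killing spinor, unimodular Lie algebra, Lorentzian metric.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

A harmful structure on a pseudo-Riemannian spin manifold consists of nowhere vanishing spinors $\phi,\psi$, a symmetric endomorphism field $A$ and a constant $\lambda\in\C$ that satisfy
\begin{equation}\label{eqn:harmful}
\begin{cases}
\nabla_X\psi=\frac12AX\cdot\psi+\lambda X\cdot\phi\\
\nabla_X\phi=\lambda X\cdot\psi-\frac12AX\cdot\phi\\
d\Tr A+\delta A=0.
\end{cases}
\end{equation}
In even dimensions, $\phi$ is required to be a prescribed multiple of $\omega\cdot\psi$, where $\omega$ is the volume element.

The notion is due to Conti and Segnan Dalmasso~\cite{CS}. They showed that an Einstein manifold with a Killing spinor induces such a structure on a hypersurface with spacelike normal, and that every real analytic harmful structure arises in this way. For $\lambda=0$ one recovers generalized Killing spinors, which play the same role for parallel spinors (see~\cite{BGM,AMM}). Left-invariant solutions of~\eqref{eqn:harmful} are therefore initial data for Einstein metrics of cohomogeneity one.

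In dimension three, left-invariant generalized Killing spinors are studied in~\cite{Artacho,Ueno}. On Riemannian four-manifolds, Moroianu and Semmelmann~\cite{MS} analysed a generalized Killing spinor through the vector field that relates its chiral components. Conti~\cite{Conti} described hypersurfaces tangent to the characteristic field of an Einstein-Sasaki five-manifold by an adapted coframe, and found the invariant solutions on $\mathrm{SU}(2)\times\mathrm{U}(1)$.

The unimodular Lie algebras of dimension four with a Riemannian or Lorentzian harmful structure and $A$ diagonalizable were classified by Conti, Rossi and Segnan Dalmasso~\cite[Theorem~5.1]{CRS}. Their proof, the only one we know of, uses explicit spinor bases and normal forms for pairs made of a vector and a spinor. It distinguishes cases according to the signature, the vanishing of $\lambda$ and the causal type of an auxiliary vector, and identifies the resulting families of Lie algebras by explicit changes of basis.

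\smallskip
In this paper we prove that classification (Theorem~\ref{thm:main}) using only standard facts on spinors in dimension four and Lie algebras of dimension three. Our statement differs from the original in one entry: the Lie algebra $\lie{rr}'_{3,0}$ has no harmful structure with $A$ a multiple of the identity (Remark~\ref{rem:correction}). We also show that a left-invariant Killing spinor on a four-dimensional unimodular Lie group is parallel in any signature (Proposition~\ref{prop:parallel}); signature $(2,2)$ is not covered in~\cite{CRS}.

The proof rests on two observations. If $A$ is not a multiple of the identity, there are real three-vectors $\xi,\zeta$ with $\xi\cdot\psi=\psi$ and $\zeta\cdot\psi=\lambda\phi$. This idea is taken from~\cite[Lemmas~3.7 and~3.8]{CRS}. Our first observation is that $\xi$ and $\zeta$ can be substituted back into~\eqref{eqn:harmful}, and the spinor can then be cancelled. Thus the spin connection in the direction $X$ is the element
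\[\tfrac12AX\cdot\xi+X\cdot\zeta\]
of the Clifford algebra. The Lie bracket can be read off, and the Jacobi identity becomes the vanishing of one commutator of $3\times3$ matrices. The second observation concerns $A=a\id$: a non-parallel solution would produce $H,K\in\g^\C$ such that $\ad H$ has eigenvalues $3,0,-1,-2$ and $[H,K]=3K$. This leaves room only for $\ad K$ of rank one, whereas its rank is at least two.

Section~\ref{sec:clifford} contains two lemmas on annihilators of spinors. In Section~\ref{sec:statement} we write~\eqref{eqn:harmful} on a Lie algebra and state the classification. The case where $A$ is a multiple of the identity is settled in Section~\ref{sec:scalar}, and the remaining case in Section~\ref{sec:general}.

\section{Clifford multiplication in dimension $4$}\label{sec:clifford}

In this section we set up the algebra, with the conventions of~\cite{CRS}.

Let $\g$ be an oriented real vector space of dimension four with a scalar product $g$. We denote by $e_1,\dots,e_4$ an orthonormal basis and by $e^1,\dots,e^4$ its dual, and we set $\epsilon_j=g(e_j,e_j)$. Wedge products are abbreviated as in $e_{12}$ or $e^{123}$, and $\omega=\pm e_{1234}$ is the volume element. The real Clifford algebra is identified with $\Lambda\g$ in such a way that
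\[X\cdot\beta=X\wedge\beta-X\hook\beta,\qquad X\in\g,\ \beta\in\Lambda\g,\]
where $X\hook$ is the adjoint of $X\wedge{}$. A bivector $\Gamma$ corresponds to the skew-symmetric endomorphism $Y\mapsto\Gamma\cdot Y-Y\cdot\Gamma=2Y\hook\Gamma$. The four elements $e_{jkl}$ anticommute and have square $\epsilon_j\epsilon_k\epsilon_l$, so
\begin{equation}\label{eqn:threevectors}
\beta\cdot\gamma+\gamma\cdot\beta=2g(\beta,\gamma),\qquad\beta,\gamma\in\Lambda^3\g.
\end{equation}
If $S,T$ are commuting symmetric endomorphisms, the tensor $\sum\epsilon_jSe_j\otimes Te_j$ is symmetric, so
\begin{equation}\label{eqn:symmetric}
\sum_j\epsilon_jSe_j\wedge Te_j=0,\qquad\sum_j\epsilon_jSe_j\cdot Te_j=-\Tr(ST).
\end{equation}

We will use the following standard properties of the complex spinor representation $\Sigma=\Sigma_+\oplus\Sigma_-$ (see~\cite{Harvey,PR}).
\begin{itemize}
\item The spaces $\Sigma_\pm$ have dimension two. Odd elements interchange them, and bivectors act on each with trace zero. Clifford multiplication gives isomorphisms $\g^\C\cong\Hom(\Sigma_\mp,\Sigma_\pm)$.
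\item In signature $(4,0)$, we have $\Lambda^2\g=\su(\Sigma_+)\oplus\su(\Sigma_-)$. The two commuting summands are the eigenspaces of the Hodge star.
\item In signature $(3,1)$, the identity component of $\mathrm{Spin}(3,1)$ acts on each of $\Sigma_\pm$ as $\mathrm{SL}(2,\C)$.
\end{itemize}
We write $I(\psi_++\psi_-)=i(\psi_+-\psi_-)$. The operator $I$ has square $-1$, commutes with even elements and anticommutes with odd ones.

The first lemma is classical (see e.g.~\cite{Bryant}).

\begin{lemma}\label{lemma:chiral}
The bivectors that annihilate a given non-zero element of $\Sigma_\pm$ form:
\begin{enumerate}
\item an eigenspace of the Hodge star, in signature $(4,0)$;
\item a space $\ell^\perp\wedge\ell$ with $\ell\neq0$ a null vector, in signature $(3,1)$. Every such $\ell$ occurs.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because non-zero elements of $\su(2)$ are invertible. For the second, the two-dimensional space $\ell^\perp\wedge\ell=\ell^\perp\cdot\ell$ annihilates the non-zero subspace $\ell\cdot\Sigma_\mp$ of $\Sigma_\pm$. The claim follows because $\mathrm{SL}(2,\C)$ is transitive on $\C^2\setminus\{0\}$, with stabilizers of real dimension two.
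\end{proof}

The second lemma lets us cancel a spinor from an equation. It is the counterpart for even elements of~\cite[Lemma~5.6]{CRS}.

\begin{lemma}\label{lemma:cancel}
In signature $(4,0)$ or $(3,1)$, suppose that $\xi\cdot\psi=\psi$ for some $\xi\in\Lambda^3\g$ and some non-zero $\psi\in\Sigma$. Then $\xi$ is a unit volume element of a positive definite hyperplane $V\subset\g$, and no non-zero even element of the real Clifford algebra annihilates $\psi$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:threevectors}, $g(\xi,\xi)=1$. Three-vectors in dimension four are decomposable, so $\xi$ is a unit volume element of a hyperplane $V$ with positive Gram determinant. As $g$ has at most one negative direction, $V$ is positive definite.

The even Clifford algebra is $\HH\oplus\omega\cdot\HH$, where $\HH=\R\oplus\Lambda^2V$ is the algebra of quaternions. Since $\xi$ commutes with $\HH$ and anticommutes with $\omega$, for $h,h'\in\HH$ the spinors $h\cdot\psi$ and $\omega\cdot h'\cdot\psi$ lie in opposite eigenspaces of $\xi$. If their sum is zero, both are zero. Then $h=h'=0$, because $\omega$ and non-zero quaternions are invertible.
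\end{proof}

\section{Invariant harmful structures}\label{sec:statement}

In this section we express the harmful condition algebraically and state the main theorem. From now on $\g$ is a four-dimensional Lie algebra with a metric $g$. As in~\cite{CRS}, all tensors and spinors are left-invariant, so a spinor is an element of $\Sigma$, and diagonalizable means diagonalizable over $\R$.

The Levi-Civita connection is the unique linear map $X\mapsto\nabla_X\in\lie{so}(\g)$ with $[X,Y]=\nabla_XY-\nabla_YX$. If $\Gamma_X$ is the bivector corresponding to $\nabla_X$, then
\begin{equation}\label{eqn:Gamma}
\nabla_XY=\Gamma_X\cdot Y-Y\cdot\Gamma_X=2Y\hook\Gamma_X,\qquad\nabla_X\psi=\Gamma_X\cdot\psi.
\end{equation}
For an endomorphism $S$ of $\g$, set
\[\tau(S)=\sum_j\epsilon_j\nabla_{e_j}(Se_j).\]
We have $\Tr\ad X=-\sum\epsilon_jg(\nabla_{e_j}X,e_j)=g(X,\tau(\id))$, so $\g$ is unimodular if and only if $\tau(\id)=0$. Up to sign, $\delta A$ equals $\tau(A)-A\tau(\id)$.

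In signature $(p,q)$ with $p+q=4$, the relation imposed on the spinors is $\phi=i^{-1-q}\omega\cdot\psi$, where $\omega$ acts on $\Sigma_\pm$ as $\pm i^{q+2}$. In other words, $\phi=I\psi$. The second equation of~\eqref{eqn:harmful} is then obtained by applying $I$ to the first. Hence a harmful structure on a unimodular $\g$ amounts to a spinor $\psi\neq0$, a symmetric endomorphism $A$ and a constant $\lambda\in\C$ such that
\begin{equation}\label{eqn:invariant}
\Gamma_X\cdot\psi=\tfrac12AX\cdot\psi+\lambda X\cdot I\psi,\qquad\tau(A)=0.
\end{equation}

\begin{table}[th]
\centering
\caption{The four-dimensional unimodular Lie algebras with a harmful structure of signature $(4,0)$, marked R, or $(3,1)$, marked L, with $A$ diagonalizable.}\label{table:main}
\begin{tabular}{L L c c c}
\toprule
\g&(de^1,de^2,de^3,de^4)&$A=a\id$&\multicolumn{2}{c}{$A\neq a\id$}\\
&&&$\lambda=0$&$\lambda\neq0$\\
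\midrule
\R^4&(0,0,0,0)&RL&&\\
\lie{rh}_3&(0,0,e^{12},0)&L&RL&\\
\lie{rr}_{3,-1}&(0,-e^{12},e^{13},0)&L&RL&\\
\lie{rr}'_{3,0}&(0,-e^{13},e^{12},0)&&RL&\\
\su(2)\times\R&(-e^{23},-e^{31},-e^{12},0)&&RL&RL\\
\Sl(2,\R)\times\R&(-e^{23},e^{31},e^{12},0)&&RL&RL\\
\lie n_4&(0,e^{14},e^{24},0)&L&&\\
\lie d_4&(e^{14},-e^{24},-e^{12},0)&L&&\\
\lie d'_{4,0}&(e^{24},-e^{14},-e^{12},0)&L&&RL\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[{cf.~\cite[Theorem~5.1]{CRS}}]\label{thm:main}
Consider the following three types of harmful structure $(\phi,\psi,A,\lambda)$:
\begin{itemize}
\item $A$ is a multiple of the identity;
\item $A$ is diagonalizable, not a multiple of the identity, and $\lambda=0$;
\item $A$ is diagonalizable, not a multiple of the identity, and $\lambda\neq0$.
\end{itemize}
A four-dimensional unimodular Lie algebra has a Riemannian or Lorentzian harmful structure of a given type if and only if it appears in Table~\ref{table:main} with the corresponding mark. For structures of the first type, $\phi$ and $\psi$ are parallel.
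\end{theorem}

The theorem is the union of Corollaries~\ref{cor:scalar} and~\ref{cor:general}. The names in the table are those used in~\cite{CRS}, following~\cite{Ovando}. We will recognize the solvable entries as follows. Suppose that $\g$ has a basis $u,v,z,n$ in which $z$ is central, $[u,v]=kz$, and $\ad n$ restricts to a non-zero traceless endomorphism $C$ of $\Span{u,v}$. Putting $C$ in real Jordan form and rescaling $n$ and $z$, we see that $\g$ is given by
\begin{equation}\label{eqn:recognize}
\begin{array}{c|ccc}
&\det C<0&\det C=0&\det C>0\\
\hline
k=0&\lie{rr}_{3,-1}&\lie{rh}_3&\lie{rr}'_{3,0}\\
k\neq0&\lie d_4&\lie n_4&\lie d'_{4,0}
\end{array}
\end{equation}

\section{Multiples of the identity: the spinors are parallel}\label{sec:scalar}

In this section we show that $A=a\id$ forces $\psi$ to be parallel, and we determine the Lie algebras with a parallel spinor. For $A=a\id$, the chiral components of the spinor equation in~\eqref{eqn:invariant} are
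\begin{equation}\label{eqn:chiral}
\nabla_X\psi_+=b_+X\cdot\psi_-,\qquad\nabla_X\psi_-=b_-X\cdot\psi_+,
\end{equation}
with $b_\pm=\frac a2\mp i\lambda$. The Killing spinor equation is~\eqref{eqn:chiral} with $b_+=b_-$. We treat vectors as $2\times2$ matrices, as in the two-component spinor calculus~\cite{PR}.

\begin{proposition}\label{prop:parallel}
Let $\g$ be a four-dimensional unimodular Lie algebra with a metric of any signature. A spinor that satisfies~\eqref{eqn:chiral} for some $b_+,b_-\in\C$ is parallel.
\end{proposition}
\begin{proof}
Suppose not. By symmetry, we may assume that $\psi_+$ is not parallel. Then $\eta=\psi_+$ and $\chi=b_+\psi_-$ are non-zero, and by complex linearity
\[\Gamma_X\cdot\eta=X\cdot\chi,\qquad\Gamma_X\cdot\chi=b_+b_-X\cdot\eta,\qquad X\in\g^\C.\]
Choose bases of $\Sigma_+$ and $\Sigma_-$ with first elements $\eta$ and $\chi$, and write elements of $\g^\C=\Hom(\Sigma_-,\Sigma_+)$ as matrices $X=(x_{jk})$. Let $P_X$ and $Q_X$ be the traceless matrices by which $\Gamma_X$ acts on $\Sigma_+$ and $\Sigma_-$. By~\eqref{eqn:Gamma},
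\begin{equation}\label{eqn:matrixbracket}
[X,Y]=P_XY-YQ_X-P_YX+XQ_Y.
\end{equation}
Let $\Pi$ be the plane of matrices with zero second row, spanned by
\[H=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad K=\begin{pmatrix}0&1\\0&0\end{pmatrix}.\]
A non-zero $X\in\Pi$ is not invertible, so the scalar $X\cdot X$ is zero. As $\eta\in X\cdot\Sigma_-$, it follows that $X\cdot\eta=0$. The equations for $\eta$ and $\chi$ therefore give
\[P_X=\begin{pmatrix}x_{11}&*\\x_{21}&-x_{11}\end{pmatrix}\ \text{ for all }X,\qquad
Q_X=\begin{pmatrix}0&\sigma(X)\\0&0\end{pmatrix}\ \text{ for }X\in\Pi,\]
where $\sigma$ is a linear form on $\Pi$. Substituting in~\eqref{eqn:matrixbracket}, we find $[H,K]=cK$ with $c=1+\sigma(K)$. Likewise, for $X\in\Pi$ and any $Y$, the second row of $[X,Y]$ is
\begin{equation}\label{eqn:secondrow}
-\bigl(2x_{11}y_{21},\ x_{11}y_{22}+(x_{12}+\sigma(X))y_{21}\bigr).
\end{equation}
Thus $\ad H$ has eigenvalues $c,0$ on $\Pi$ and $-1,-2$ on $\g^\C/\Pi$. Unimodularity gives $c=3$.

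By the Jacobi identity, $\ad K$ maps the $\mu$-eigenspace of $\ad H$ into the $(\mu+3)$-eigenspace. The eigenvalues $3,0,-1,-2$ are distinct, and only $0$ and $3$ differ by three, so the image of $\ad K$ is $\C K\subset\Pi$. But by~\eqref{eqn:secondrow} the second row of $[K,Y]$ is $(0,-3y_{21})$, which is not identically zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:whichparallel}
The only four-dimensional unimodular Lie algebra that admits a Riemannian metric with a non-zero parallel spinor is $\R^4$. Those that admit a Lorentzian metric with a non-zero parallel spinor are $\R^4$, $\lie{rh}_3$, $\lie{rr}_{3,-1}$, $\lie n_4$, $\lie d_4$ and $\lie d'_{4,0}$.
\end{proposition}
\begin{proof}
The chiral components of a parallel spinor are parallel. So a non-zero parallel spinor exists if and only if all the $\Gamma_X$ lie in one of the spaces of Lemma~\ref{lemma:chiral}. This is trivially the case for $\R^4$.

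Suppose that it holds for a Riemannian metric. Then, for a suitable orientation, all self-dual two-forms are parallel, hence closed. Three-forms are closed by unimodularity, since $d(X\hook e^{1234})=-(\Tr\ad X)e^{1234}$. Therefore $d\theta\wedge\beta=d(\theta\wedge\beta)=0$ for every $\theta\in\g^*$ and every closed two-form $\beta$. Taking $\beta$ self-dual shows that $d\theta$ is anti-self-dual, and taking $\beta=d\theta$ then gives $d\theta=0$. So $\g$ is abelian.

In Lorentzian signature, write $\g=\R\ell\oplus W\oplus\R n$, where $\ell,n$ are null, $g(\ell,n)=1$ and $W$ is the Euclidean plane orthogonal to both. The condition is that $\Gamma_X=\frac12FX\wedge\ell$ for a linear map $F\colon\g\to W$, that is,
\begin{equation}\label{eqn:nullconnection}
\nabla_XY=g(FX,Y)\ell-g(\ell,Y)FX.
\end{equation}
Then $\tau(\id)=(\Tr F)\ell-F\ell$, so unimodularity means that $F\ell=0$ and $C=F|_W$ is traceless. It follows that $\ell$ is central and, with $w=Fn$,
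\[[u,v]=\bigl(g(Cu,v)-g(u,Cv)\bigr)\ell,\qquad[n,u]=Cu+g(w,u)\ell,\qquad u,v\in W.\]
Conversely, for any $w$ and any traceless $C$ these formulae define a Lie algebra: the Jacobi identity is non-trivial only on $n,u,v$, where it reads $(\Tr C)[u,v]=0$. Its Levi-Civita connection is~\eqref{eqn:nullconnection}.

If $C=0$, we obtain $\R^4$ for $w=0$ and $\lie{rh}_3$ for $w\neq0$. If $C$ is symmetric and non-zero, then $\ell^\perp$ is abelian and $\det C<0$; replacing $W$ with $[n,W]$ and using~\eqref{eqn:recognize}, we obtain $\lie{rr}_{3,-1}$. If $C$ is not symmetric, the bracket $W\times W\to\R\ell$ is nondegenerate, so adding a suitable element of $W$ to $n$ removes the term $g(w,u)\ell$. By~\eqref{eqn:recognize} we obtain $\lie d_4$, $\lie n_4$ or $\lie d'_{4,0}$. All three occur, since $C=\left(\begin{smallmatrix}x&-1\\1&-x\end{smallmatrix}\right)$ has determinant $1-x^2$.
\end{proof}

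\begin{corollary}\label{cor:scalar}
A harmful structure with $A=a\id$ on a four-dimensional unimodular Lie algebra has $\phi$ and $\psi$ parallel. The Lie algebras with such a structure of Riemannian or Lorentzian signature are those marked in the column $A=a\id$ of Table~\ref{table:main}.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:parallel}, $\psi$ is parallel, hence so is $\phi=I\psi$. Conversely, a non-zero parallel spinor in $\Sigma_\pm$ satisfies~\eqref{eqn:invariant} with $A=a\id$ and $\lambda=\pm\frac i2a$, for any $a\in\R$. Now apply Proposition~\ref{prop:whichparallel}.
\end{proof}

\begin{remark}\label{rem:correction}
In~\cite[Table~2]{CRS}, $\lie{rr}'_{3,0}$ is marked RL in the column $A=a\id$. By Corollary~\ref{cor:scalar}, this entry must be empty. The Lorentzian list in~\cite[Corollary~6.6]{CRS} does omit $\lie{rr}'_{3,0}$, and the Riemannian result~\cite[Proposition~6.1]{CRS} only gives flatness as a necessary condition. The metric that makes the basis of Table~\ref{table:main} orthonormal and positive definite is flat, but $\Gamma_{e_1}=-\frac12e_{23}$ is invertible. So the simply connected group has non-zero parallel spinors, none of which is left-invariant.
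\end{remark}

\section{The general case: a formula for the connection}\label{sec:general}

In this section we treat the case where $A$ is not a multiple of the identity, in signatures $(4,0)$ and $(3,1)$ together. Orthonormal bases will satisfy $\epsilon_1=\epsilon_2=\epsilon_3=1$, and we write $\epsilon=\epsilon_4$.

We begin with the construction borrowed from~\cite{CRS}. In the notation of that paper, $\zeta$ is $M-\frac18(\Tr A)\xi$.

\begin{lemma}\label{lemma:xizeta}
Let $(\phi,\psi,A,\lambda)$ be a harmful structure on a four-dimensional unimodular Lie algebra $\g$, with $A$ diagonalizable and not a multiple of the identity. Then there exist $\xi,\zeta\in\Lambda^3\g$ such that
\begin{equation}\label{eqn:xizeta}
\xi\cdot\psi=\psi,\qquad\zeta\cdot\psi=\lambda I\psi.
\end{equation}
\end{lemma}
\begin{proof}
For $S\in\Span{\id,A}$, let $D_S=\sum\epsilon_jSe_j\cdot\Gamma_{e_j}\in\g\oplus\Lambda^3\g$. By~\eqref{eqn:Gamma}, its component in $\g$ is $-\frac12\tau(S)=0$. By~\eqref{eqn:invariant} and~\eqref{eqn:symmetric},
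\[D_S\cdot\psi=-\tfrac12\Tr(SA)\psi-\lambda(\Tr S)I\psi.\]
The traceless part $A_0$ of $A$ is diagonalizable and non-zero, so $\Tr(A_0A)=\Tr(A_0^2)>0$. We can therefore take
\[\xi=-\frac{2}{\Tr(A_0^2)}D_{A_0},\qquad\zeta=-\frac14D_{\id}-\frac18(\Tr A)\xi.\qedhere\]
\end{proof}

Since $I$ anticommutes with three-vectors, \eqref{eqn:xizeta} implies $(\xi\cdot\zeta+\zeta\cdot\xi)\cdot\psi=0$ and $\zeta\cdot\zeta\cdot\psi=\lambda^2\psi$. By~\eqref{eqn:threevectors}, any solution of~\eqref{eqn:xizeta} with $\psi\neq0$ thus satisfies
\begin{equation}\label{eqn:norms}
g(\xi,\zeta)=0,\qquad g(\zeta,\zeta)=\lambda^2.
\end{equation}

\begin{proposition}\label{prop:connection}
Under the hypotheses of Lemma~\ref{lemma:xizeta}, there exist an orthonormal basis and $t\in\R$ such that $4\lambda^2=\epsilon t^2$ and
\begin{equation}\label{eqn:connection}
Ae_4=te_3,\qquad g(\nabla_XY,Z)=e^{123}(AX,Y,Z)+t\,e^{124}(X,Y,Z).
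\end{equation}
Conversely, suppose that a metric Lie algebra satisfies~\eqref{eqn:connection} for some orthonormal basis, some symmetric $A$ and some $t\in\R$. Then it is unimodular and has a harmful structure $(\phi,\psi,A,\lambda)$ with $4\lambda^2=\epsilon t^2$.
\end{proposition}
\begin{proof}
Substituting~\eqref{eqn:xizeta} in~\eqref{eqn:invariant} gives $\Gamma_X\cdot\psi=(\frac12AX\cdot\xi+X\cdot\zeta)\cdot\psi$. On both sides $\psi$ is multiplied by a real even element, so Lemma~\ref{lemma:cancel} yields
\begin{equation}\label{eqn:key}
\Gamma_X=\tfrac12AX\cdot\xi+X\cdot\zeta.
\end{equation}
Let $e_4$ be a unit normal to the hyperplane $V$ of Lemma~\ref{lemma:cancel}. By~\eqref{eqn:norms}, $\zeta$ lies in $\Lambda^2V\wedge e_4$. Every element of $\Lambda^2V$ is decomposable, so $V$ has an orthonormal basis in which
\begin{equation}\label{eqn:normalform}
\xi=-e_{123},\qquad\zeta=-\tfrac12\epsilon t\,e_{124},\qquad t\in\R.
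\end{equation}
Then $4\lambda^2=\epsilon t^2$ by~\eqref{eqn:norms}, and~\eqref{eqn:key} reads
\[2\Gamma_X=AX\hook e_{123}+\epsilon t\,X\hook e_{124}+\epsilon\,g(Ae_4-te_3,X)\,e_{1234}.\]
By~\eqref{eqn:Gamma}, the components of degree four and two of this identity are the two equations in~\eqref{eqn:connection}.

Conversely, assume~\eqref{eqn:connection}. The first identity in~\eqref{eqn:symmetric} gives $\tau(\id)=\tau(A)=0$. Define $\xi,\zeta$ by~\eqref{eqn:normalform}, so that~\eqref{eqn:key} holds. We have $\xi\cdot\xi=1$, and $I$ interchanges the $(\pm1)$-eigenspaces of $\xi$ in $\Sigma$, so both are non-zero. The operator $I^{-1}\zeta$ commutes with $\xi$, hence it has an eigenvector $\psi$ fixed by $\xi$. Call the eigenvalue $\lambda$. Then~\eqref{eqn:xizeta} holds, so $4\lambda^2=\epsilon t^2$ by~\eqref{eqn:norms}, and applying~\eqref{eqn:key} to $\psi$ gives~\eqref{eqn:invariant}.
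\end{proof}

It remains to impose the Jacobi identity. Fix a vector space with an orthonormal basis, and let $\times$ be the cross product on $V=\Span{e_1,e_2,e_3}$. A symmetric $A$ with $Ae_4=te_3$ is determined by $t$ and by the symmetric endomorphism $B$ of $V$ such that $g(BX,Y)=g(AX,Y)$ for $X,Y\in V$; both can be chosen freely. Define endomorphisms of $V$ by
\[L=(\Tr B)\id-B,\qquad JX=e_3\times X.\]

\begin{lemma}\label{lemma:jacobi}
Given $B$ and $t$, define $\nabla$ by~\eqref{eqn:connection} and set $[X,Y]=\nabla_XY-\nabla_YX$. Then
\begin{equation}\label{eqn:bracket}
[X,Y]=L(X\times Y)+2\epsilon t\,e^{12}(X,Y)e_4,\qquad[e_4,X]=3tJX,\qquad X,Y\in V.
\end{equation}
This is a Lie bracket if and only if $t=0$ or $B=\diag(a,a,b)$ for some $a,b\in\R$. In that case, $\nabla$ is its Levi-Civita connection.
\end{lemma}
\begin{proof}
For arbitrary $X,Y,Z$ we have
\[g([X,Y],Z)=e^{123}(AX,Y,Z)+e^{123}(X,AY,Z)+2t\,e^{124}(X,Y,Z).\]
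This gives~\eqref{eqn:bracket}, because $Ae_4=te_3$ and $BX\times Y+X\times BY=L(X\times Y)$ on $V$.

On $e_1,e_2,e_3$, the Jacobi identity reads $\sum_{j=1}^3[Le_j,e_j]+2\epsilon t[e_4,e_3]=0$. It holds because $L$ is symmetric and $Je_3=0$. Since $J$ is a derivation of the cross product and annihilates the form $e^{12}$, for $X,Y\in V$ we have
\[[e_4,[X,Y]]-[[e_4,X],Y]-[X,[e_4,Y]]=3t(JL-LJ)(X\times Y).\]
So the Jacobi identity holds if and only if $t=0$ or $B$ commutes with $J$. For symmetric $B$, the latter means $B=\diag(a,a,b)$. The last claim holds because each $\nabla_X$ is skew-symmetric.
\end{proof}

\begin{corollary}\label{cor:general}
In each of the signatures $(4,0)$ and $(3,1)$, the four-dimensional unimodular Lie algebras that have a harmful structure with $A$ diagonalizable and not a multiple of the identity are:
\begin{itemize}
\item for $\lambda=0$: $\lie{rh}_3$, $\lie{rr}_{3,-1}$, $\lie{rr}'_{3,0}$, $\su(2)\times\R$ and $\Sl(2,\R)\times\R$;
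\item for $\lambda\neq0$: $\su(2)\times\R$, $\Sl(2,\R)\times\R$ and $\lie d'_{4,0}$.
\end{itemize}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:connection}, we must identify the Lie algebras of Lemma~\ref{lemma:jacobi} for which $A$ is diagonalizable and not a multiple of the identity. Moreover, $\lambda=0$ if and only if $t=0$.

Let $t=0$. Then $A=B\oplus0$ is diagonalizable, and it is a multiple of the identity only for $B=0$. Since $B=\frac12(\Tr L)\id-L$, the endomorphism $L$ is an arbitrary non-zero symmetric one. The Lie algebra is the product of $\R e_4$ and $V$, the latter with the bracket $L(X\times Y)$. This is Milnor's form of a three-dimensional unimodular Lie algebra~\cite[\S4]{Milnor}: diagonalizing $L$ and rescaling the basis, one sees that only the signs of the eigenvalues matter, up to order and an overall sign. The patterns
\[(+,0,0),\quad(+,-,0),\quad(+,+,0),\quad(+,+,+),\quad(+,+,-)\]
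give the five Lie algebras of the first list, in that order.

Let $t\neq0$. Then $A$ is not a multiple of the identity, $B=\diag(a,a,b)$ and $L=\diag(a+b,a+b,2a)$. Setting $Je_4=0$ and $z=2ae_3+2\epsilon te_4$, we can write~\eqref{eqn:bracket} as
\[[e_1,e_2]=z\neq0,\qquad\ad e_3=(a+b)J,\qquad\ad e_4=3tJ.\]
In particular, $\Span{e_3,e_4}$ contains a central line, and
\[\ad z=2\Delta J,\qquad\Delta=a(a+b)+3\epsilon t^2.\]
If $\Delta\neq0$, then $\g$ is the product of that line and $\Span{e_1,e_2,z}$, which is $\su(2)$ for $\Delta>0$ and $\Sl(2,\R)$ for $\Delta<0$. If $\Delta=0$, then $z$ is central and $e_1,e_2,z,e_4$ is a basis, so $\g\cong\lie d'_{4,0}$ by~\eqref{eqn:recognize}.

To see that all three occur, take $t=1$ and $b=4$. Then $A$ is $a\id$ on $\Span{e_1,e_2}$, and on $\Span{e_3,e_4}$ its characteristic polynomial $x^2-4x-\epsilon$ has distinct real roots. Hence $A$ is diagonalizable. For either sign of $\epsilon$, the quantity $\Delta=(a+2)^2-4+3\epsilon$ takes negative, zero and positive values as $a$ varies.
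\end{proof}

Together with Corollary~\ref{cor:scalar}, this proves Theorem~\ref{thm:main}.

\end{document}
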